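\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\def\tM{\mathbf{M}}
\def\R{\mathbb{R}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\T{\mathbb{T}}
\def\L{\mathcal{L}}
\def\cT{\mathcal{T}}
\def\cV{\mathcal{V}}
\def\en{\mathcal{E}}
\def\fm{\mathfrak{m}}
\def\fd{\mathfrak{d}}
\def\d{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Conditioned BRW: sharp conditions]{Branching random walk conditioned on a low minimum or a large martingale limit: sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

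\begin{document}

\begin{abstract}
We study a branching random walk whose log-Laplace transform vanishes at $1$ and at some $\kappa>1$. Assuming moments of order larger than $\kappa$, Chen, de Raph\'elis and Ma described this process conditioned on a low global minimum or on a large additive martingale limit, and found the right tail of the derivative martingale limit. We obtain necessary and sufficient conditions for these three results, identify the limit, and strengthen the convergence near the minimum to total variation. We also prove that the process seen from a low minimum converges with no moment condition on the offspring, provided that the Laplace transform is finite beyond $\kappa$. This proviso cannot be replaced by any subexponential moment.
\end{abstract}

\keywords{Branching random walk, global minimum, additive martingale, derivative martingale, Yaglom limit.}

\maketitle

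\section{Introduction: Models and Results}

\subsection{Branching random walk}
Let $\L=(V_1,V_2,\dots)$ be a random sequence of real numbers, which may be empty, finite or infinite. A root is placed at the origin, and each individual has children whose displacements form an independent copy of $\L$. We write $\T$ for the genealogical tree, and $V(u)$ and $|u|$ for the position and the generation of $u\in\T$. Set
\[
\psi(\theta):=\ln\E\Big[\sum_{i}e^{-\theta V_i}\Big]\in(-\infty,\infty].
\]
The following are the first three assumptions of Chen, de Raph\'elis and Ma \cite{CRM24}. They are in force in the whole paper.

\begin{condition}\label{A1}
$\psi(0)>0$, $\psi(1)=0$, $\E[\sum_i|V_i|e^{-V_i}]<\infty$ and $\mu:=\E[\sum_iV_ie^{-V_i}]>0$.
\end{condition}
\begin{condition}\label{A2}
$\psi(\kappa)=0$ for some $\kappa\in(1,\infty)$.
\end{condition}
\begin{condition}\label{A3}
There is no $d>0$ such that a.s.\ all the $V_i$ belong to $d\mathbb Z$.
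\end{condition}

By strict convexity, $\psi<0$ on $(1,\kappa)$ and
\[
m:=-\E\Big[\sum_iV_ie^{-\kappa V_i}\Big]=\psi'(\kappa-)\in(0,\infty].
\]
When $m<\infty$ we put $\sigma^2:=\E[\sum_i(V_i+m)^2e^{-\kappa V_i}]\in(0,\infty]$ and $\lambda:=1+\mu/m$. The additive martingale, the derivative martingale and the global minimum are
\[
W_n:=\sum_{|u|=n}e^{-V(u)},\qquad D_n:=\sum_{|u|=n}(\mu n-V(u))e^{-V(u)},\qquad \tM:=\min_{u\in\T}V(u).
\]
We denote the limits of the martingales, when they exist, by $W_\infty$ and $D_\infty$. We also use the martingale $W_n(\kappa):=\sum_{|u|=n}e^{-\kappa V(u)}$. Let $u^*$ be the \emph{lowest vertex} of $\T$. Here vertices are compared first by position, then by generation, and then by i.i.d.\ uniform marks.

In \cite{CRM24} it is further assumed that, for some $\delta_0>0$,
\begin{equation}\label{H}
\psi<\infty\text{ on }[1-\delta_0,\kappa+\delta_0],\qquad \E\Big[\Big(\sum_i(1+|V_i|)e^{-V_i}\Big)^{\kappa+\delta_0}\Big]<\infty. \tag{H}
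\end{equation}
Under \eqref{H}, Theorems 1.2--1.4 of that paper give
\begin{equation}\label{tails}
\P(\tM\le-z)\sim c_\tM e^{-\kappa z},\qquad \P(D_\infty\ge x)\sim c_D\,x^{-\kappa}(\ln x)^\kappa,
\end{equation}
with positive constants. They also give the convergence in law, for the vague topology, of $\sum_u\delta_{V(u)-\tM}$ conditioned on $\{\tM\le-z\}$ or on $\{W_\infty\ge x\}$, jointly with the rescaled martingale limits. It is remarked there that $\psi(1-\delta_0)+\E[W_1^{\kappa+\delta_0}]<\infty$ suffices for the second conditioning if $D_\infty$ is left out. Our aim is to find the exact hypothesis for each of these results. The answers are the following three conditions:
\begin{gather}
\E[W_1(\kappa)\ln_+W_1(\kappa)]<\infty,\tag{L}\label{L}\\
m<\infty\quad\text{and}\quad\E[W_1^\kappa]<\infty,\tag{K}\label{K}\\
\E[X\ln_+X]<\infty,\quad\text{where }X:=\sum_i(V_i)_+e^{-V_i}.\tag{X}\label{X}
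\end{gather}
Clearly \eqref{H} implies \eqref{K} and \eqref{X}, and we will check that \eqref{K} implies \eqref{L}. The three conditions allow $\psi$ to be infinite outside $[1,\kappa]$.

Let us recall what is known besides \cite{CRM24}. Condition \eqref{K} is the Kesten--Goldie condition under which Liu \cite{Liu00} proved that $\P(W_\infty\ge x)\sim C_0x^{-\kappa}$; see also \cite{JO12,ADM13}. The tail of $\tM$ in \eqref{tails} was obtained by Jelenkovi\'c and Olvera-Cravioto \cite{JO15} and by Basrak, Conroy, Olvera-Cravioto and Palmowski \cite{BCOP20}, who use \eqref{K} to get a positive constant. For a model with a subcritical tree and displacements independent of the number of children, Hou and Zhang \cite{HZ25} showed that an $L\log L$ condition is sufficient for the analogous estimate. In the boundary case, Chen \cite{Che15} found the exact condition for the derivative martingale to have a non-trivial limit, and the tail of this limit was studied by Madaule \cite{Mad16} and by Buraczewski, Iksanov and Mallein \cite{BIM21}. For the left tail of $D_\infty$ in the non-boundary Gaussian case, see Chen, Huang and Ma \cite{CHM25}.

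\subsection{Main results}
For $u\in\T$, let $\T^u$ be the whole tree \emph{seen from $u$}: the vertex $u$ is distinguished, and $V(u)$ and $|u|$ are subtracted from all positions and generations. Put $\T^*:=\T^{u^*}$. For such a tree $\mathbf t$ and $r\ge0$, let $[\mathbf t]_r$ be the subtree rooted at the most recent common ancestor of the vertices with position at most $r$. Thus $[\T^*]_r$ contains all the individuals within distance $r$ of the minimum, with their genealogy and their progeny.

The limit of $\T^*$ is built backwards in time. Let $(\L_k,i_k)_{k\ge1}$ be i.i.d., with
\[
\E[f(\L_1,i_1)]=\E\Big[\sum_ie^{-\kappa V_i}f(\L,i)\Big].
\]
Start from a vertex $w_0$ with position and generation $0$. For $k\ge1$, give $w_{k-1}$ a parent $w_k$ in generation $-k$, whose children have displacements $\L_k$ and whose $i_k$-th child is $w_{k-1}$. Let $\Omega_k$ be the set of the other children of $w_k$. Finally, each vertex of $\cV:=\{w_0\}\cup\bigcup_{k\ge1}\Omega_k$ starts an independent copy of the branching random walk. Call the resulting tree $\cT_\infty$, and let $\cT_n$ be its subtree rooted at $w_n$. Define
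\[
A_n:=\{w_0\text{ is the lowest vertex of }\cT_n\},\qquad A:=\bigcap_nA_n,
\]
and write $\P^*:=\P(\cdot\mid A)$ when $\P(A)>0$. Here and below, a superscript $(v)$ refers to the branching random walk formed by the descendants of $v$, recentred at $v$. We set $\en:=\sum_{v\in\cT_\infty}\delta_{V(v)}$,
\begin{equation}\label{ZR}
Z:=\sum_{v\in\cV}e^{-V(v)}W^{(v)}_\infty,\qquad R:=\sum_{v\in\cV}e^{-V(v)}\big[D_\infty^{(v)}+(\mu|v|-V(v))W^{(v)}_\infty\big].
\end{equation}
In the statements, $U$ is exponential with mean $1/\kappa$, $G$ is centred Gaussian with variance $\sigma^2/m^3$, and each is independent of everything else.

\begin{thm}\label{thmM}
With the convention $1/\infty=0$,
\[
\lim_{z\to\infty}e^{\kappa z}\P(\tM\le-z)=c_\tM:=\frac{\P(A)}{\kappa m},
\]
and $c_\tM>0$ if and only if \eqref{L} holds. Under \eqref{L}, conditionally on $\{\tM\le-z\}$, we have the following as $z\to\infty$, the limits being taken under $\P^*$.
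\begin{enumerate}[(i)]
\item For each $r\ge0$, $[\T^*]_r$ converges to $[\cT_\infty]_r$ in total variation, and
\[
\Big(\sum_{u\in\T}\delta_{V(u)-\tM},\ e^{\tM}W_\infty,\ \tM+z,\ \frac{|u^*|}z\Big)\Rightarrow\Big(\en,\ Z,\ -U,\ \frac1m\Big).
\]
Almost surely, $\en$ is locally finite, $Z<\infty$, and $Z>0$ if $W_\infty$ is non-degenerate.
\item The variable $(|u^*|-z/m)/\sqrt z$ is tight if and only if $\sigma^2<\infty$. In that case it converges to $G$, jointly with (i).
\item If $W_n$ and $D_n$ converge in $L^1$, then $e^{\tM}\big(D_\infty-(\mu|u^*|-\tM)W_\infty\big)$ converges, jointly with the above, to the finite variable $R$. In particular $e^{\tM}D_\infty/|u^*|\Rightarrow(m+\mu)Z$.
\end{enumerate}
\end{thm}

For the conditioning on $W_\infty$, nothing is needed beyond the hypothesis of Liu's theorem.

\begin{thm}\label{thmW}
Under \eqref{K}, we have $x^\kappa\P(W_\infty\ge x)\to C_0=c_\tM\E^*[Z^\kappa]\in(0,\infty)$. Conditionally on $\{W_\infty\ge x\}$, as $x\to\infty$,
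\begin{equation}\label{condW}
\Big(\sum_{u\in\T}\delta_{V(u)-\tM},\ \frac{W_\infty}x,\ \tM+\ln x,\ \frac{|u^*|}{\ln x}\Big)\Rightarrow\Big(\widehat\en,\ e^U,\ \ln\widehat Z-U,\ \frac1m\Big),
\end{equation}
where $(\widehat\en,\widehat Z)$ has the law of $(\en,Z)$ under $\P^*$ biased by $Z^\kappa$.

Conversely, suppose that $W_\infty$ is non-degenerate and that $m<\infty$; the latter is automatic if $c_\tM>0$. If $\tM+\ln x$ is tight conditionally on $\{W_\infty\ge x\}$, or merely if $\P(W_\infty\ge x)=O(x^{-\kappa})$, then \eqref{K} holds.
\end{thm}

Under \eqref{K}, the tail of $D_\infty$ in \eqref{tails} is valid whenever $D_n$ has a finite limit.

\begin{thm}\label{thmD}
Assume \eqref{K}. If \eqref{X} fails, then $D_n\to+\infty$ a.s.\ on $\{W_\infty>0\}$. If \eqref{X} holds, then $D_n\to D_\infty$ a.s.\ and in $L^1$, and as $x\to\infty$,
\begin{gather}
\P\big(\{D_\infty\ge\lambda x\ln x\}\,\triangle\,\{W_\infty\ge x\}\big)=o(x^{-\kappa}),\label{symdiff}\\
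\P(D_\infty\ge x)\sim C_0\lambda^\kappa\,x^{-\kappa}(\ln x)^\kappa.\label{tailD}
\end{gather}
In that case, conditionally on $\{W_\infty\ge x\}$, the variable $D_\infty/(x\ln x)$ converges to $\lambda e^U$ jointly with \eqref{condW}. If moreover $\sigma^2<\infty$, then $(D_\infty/W_\infty-\lambda\ln x)/\sqrt{\ln x}$ converges to $\mu G$, again jointly with \eqref{condW}.
\end{thm}

\begin{rem}
By \eqref{symdiff}, the laws of the process given $\{D_\infty\ge\lambda x\ln x\}$ and given $\{W_\infty\ge x\}$ are at total variation distance $o(1)$. So \eqref{condW} also describes the process conditioned on a large $D_\infty$.
\end{rem}

For a subcritical Galton--Watson process, the $L\log L$ condition decides the order of the survival probability, while the Yaglom limit exists without it \cite{HSV67}. One may therefore ask whether $\T^*$ has a conditional limit when \eqref{L} fails, or even under Assumptions \ref{A1}--\ref{A3} alone. Our last result answers both questions.

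\begin{thm}\label{thmY}
\begin{enumerate}[(i)]
\item Suppose only that $\psi(\kappa+\delta)<\infty$ for some $\delta>0$. Conditionally on $\{\tM\le-z\}$, as $z\to\infty$, the law of $[\T^*]_r$ converges in total variation for each $r\ge0$, and
\[
\Big(\sum_{u\in\T}\delta_{V(u)-\tM},\ \tM+z\Big)\Rightarrow(\en',-U)
\]
for a locally finite point process $\en'$.
\item Let $\varphi:[0,\infty)\to[1,\infty)$ be non-decreasing, with $\ln\varphi(t)=o(t)$. There is a branching random walk satisfying Assumptions \ref{A1}--\ref{A3} and $\E[\sum_i\varphi(|V_i|)e^{-\kappa V_i}]<\infty$, for which $\tM+z$ conditioned on $\{\tM\le-z\}$ does not converge in law.
\end{enumerate}
\end{thm}

\begin{rem}
Two points are not addressed here. Our tightness estimate, Lemma \ref{lemtight}, does not give the exponential rate proved under \eqref{H} in \cite[Theorem 1.1]{CRM24}. When $m=\infty$, we show that $c_\tM=0$, but we do not study the conditional laws.
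\end{rem}

Reaching the martingale limits through the global minimum, and reversing time along the spine, are ideas taken from \cite{Mad16,CRM24}. The estimates of \cite{CRM24} rest on moments of order $\kappa+\delta$ and on a local limit theorem, neither of which is available here. We replace them by a mixing form of the renewal theorem and by a count of the vertices at which a large mass splits into smaller ones.

We write $f\lesssim g$ when $f\le Cg$ for a constant $C$ that depends only on the law of $\L$ and on parameters that have been fixed. Section \ref{secspine} contains the spinal decomposition and the renewal estimates. Theorem \ref{thmM} is proved in Section \ref{secM}, Theorems \ref{thmW} and \ref{thmD} in Section \ref{secWD}, and Theorem \ref{thmY} in Section \ref{secY}. The appendix contains the proof of the renewal lemma and the convergence of $D_n$.

\section{Spinal Decomposition and Renewal Theory}\label{secspine}

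We start with some elementary facts. For $\theta\in(1,\kappa)$,
\begin{equation}\label{total}
\E\Big[\sum_{u\in\T}e^{-\theta V(u)}\Big]=\frac1{1-e^{\psi(\theta)}}<\infty .
\end{equation}
So the number of vertices below any level has a finite mean, and $u^*$ is well defined. Negative displacements occur because $m>0$. Together with Doob's inequality for $W_n(\kappa)$, this gives
\begin{equation}\label{doob}
0<q(x):=\P(\tM\le-x)\le e^{-\kappa x},\qquad x\in\R.
\end{equation}
Next, put $\fm(u):=e^{-V(u)}W_\infty^{(u)}$ and $\fd(u):=e^{-V(u)}D^{(u)}_\infty+(\mu|u|-V(u))\fm(u)$. Almost surely, for all $u\in\T$,
\begin{equation}\label{additive}
\fm(u)=\sum_{v\text{ child of }u}\fm(v),\qquad \fd(u)=\sum_{v\text{ child of }u}\fd(v).
\end{equation}
For the first identity, Fatou's lemma gives one inequality, and the two sides have the same mean. The second holds when $W_n$ and $D_n$ converge in $L^1$, by passing to the limit in its finite-time version.

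\subsection{Many-to-One Lemma}
The positions $S_k:=V(w_k)$ form a random walk. Its step $\xi$ satisfies
\[
\E[f(\xi)]=\E\Big[\sum_ie^{-\kappa V_i}f(-V_i)\Big],\qquad \E[\xi]=m,\qquad \E[e^{\beta\xi}]=e^{\psi(\kappa+\beta)},
\]
and has variance $\sigma^2$ when $m<\infty$. The next lemma is Lyons' spinal decomposition \cite{Lyo97} for the martingale $W_n(\kappa)$, with the $n$ i.i.d.\ reproductions along the spine listed in reverse order.

\begin{lem}[Many-to-One]\label{mto}
For $n\ge0$ and any measurable $F\ge0$,
\[
\E\Big[\sum_{|u|=n}F(\T^u)\Big]=\E\big[e^{-\kappa S_n}F(\cT_n)\big].
\]
\end{lem}

Inserting the indicator that the distinguished vertex is the lowest one, we get
\begin{equation}\label{master}
\E[F(\T^*)]=\sum_{n\ge0}\E\big[e^{-\kappa S_n}F(\cT_n);A_n\big].
\end{equation}
In this formula, $|u^*|$ corresponds to $n$ and $\tM$ corresponds to $-S_n$.

\subsection{Renewal theory}
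The walk $S$ is transient, so the Markov property yields
\begin{equation}\label{green}
\sup_{y\in\R}\sum_{n\ge0}\P(S_n\in[y,y+1])<\infty.
\end{equation}
For $y>0$, let $\tau(y):=\inf\{n:S_n\ge y\}$ and $\mathcal O(y):=S_{\tau(y)}-y$. Summing over the position before the crossing, we deduce from \eqref{green} that
\begin{equation}\label{overshoot}
\sup_{y>0}\P(\mathcal O(y)>t)\lesssim\sum_{j\ge0}\P(\xi>t+j),\qquad t\ge0 .
\end{equation}
In particular the overshoots are tight when $m<\infty$.

Let $\phi:\R\to[-1,1]$ be Lipschitz, let $b(z)\to\infty$, and set $\phi_z(n):=\phi\big((n-z/m)/b(z)\big)$. When $m=\infty$, we only allow $\phi\equiv1$.

\begin{lem}\label{lemren}
Fix $s\ge0$ and put $f(t):=e^{-\kappa t}\ind{t\ge s}$. There are a constant $C$ and functions $\epsilon_k$, with $\epsilon_k(z)\to0$ as $z\to\infty$, such that the following holds. If $Y_n$ is a function of $\cT_n$ with $|Y_n|\le1$ for each $n$, then for all $k\ge0$ and $z>0$,
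\[
\Big|\sum_{n\ge0}\E[Y_n\phi_z(n)f(S_n-z)]-\frac{e^{-\kappa s}}{\kappa m}\E[Y_k]\,\E[\phi_z(\tau(z))]\Big|\le C\Big\|\sup_{n\ge k}|Y_n-Y_k|\Big\|_2+\epsilon_k(z).
\]
\end{lem}

This lemma is proved in Appendix \ref{appren}.

\section{Proof of Theorem \ref{thmM}}\label{secM}

We need two lemmas on the limiting tree.

\begin{lem}\label{lemsuff}
\eqref{K} implies \eqref{L}, and \eqref{L} implies $m<\infty$. Under \eqref{L}, we have $\P(A)>0$, and the following hold a.s.:
\begin{enumerate}[(a)]
\item $\cT_\infty$ has finitely many vertices below each level;
\item $Z<\infty$, and $Z>0$ if $W_\infty$ is non-degenerate;
\item the series defining $R$ converges absolutely if $D_n$ converges in $L^1$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lemnec}
If $m<\infty$, $\P(A)>0$ and $\liminf_{z\to\infty}e^{\kappa z}q(z)>0$, then \eqref{L} holds.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmM} assuming Lemmas \ref{lemsuff} and \ref{lemnec}]
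Let $|F|\le1$ and $Y_n:=F(\cT_n)\mathbf 1_{A_n}$. By \eqref{master}, the sum in Lemma \ref{lemren} is the left-hand side of \eqref{mainlimit} below. So if $Y_n\to Y$ a.s., letting $z\to\infty$ and then $k\to\infty$ gives
\begin{equation}\label{mainlimit}
e^{\kappa z}\E\big[F(\T^*)\phi_z(|u^*|);\tM\le-z-s\big]=\frac{e^{-\kappa s}}{\kappa m}\E[Y]\,\E[\phi_z(\tau(z))]+o(1).
\end{equation}
The events $A_n$ decrease to $A$. Taking $F\equiv\phi\equiv1$ and $s=0$, we get $e^{\kappa z}q(z)\to c_\tM$. By the two lemmas, $c_\tM>0$ is equivalent to \eqref{L}, which we now assume.

Fix $r\ge0$. Let $N_r$ be the least $k$ such that $\cT_k$ contains all the vertices of $\cT_\infty$ with position at most $r$; it is a.s.\ finite. For $n\ge N_r$ we have $[\cT_n]_r=[\cT_\infty]_r$ and $\mathbf 1_{A_n}=\mathbf 1_A$. Hence, if $F(\mathbf t)$ depends only on $[\mathbf t]_r$, then $\sup_{n\ge k}|Y_n-Y_k|\le2\cdot\ind{N_r>k}$. So \eqref{mainlimit} holds uniformly over these $F$, which is the convergence in total variation.

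For a tree $\mathbf t$ with a distinguished vertex, define $Z(\mathbf t)$ and $R(\mathbf t)$ by \eqref{ZR}, summing over that vertex, its siblings and the siblings of its ancestors. Iterating \eqref{additive} along the ancestral line of $u^*$ gives
\[
Z(\T^*)=e^{\tM}W_\infty,\qquad R(\T^*)=e^{\tM}\big(D_\infty-(\mu|u^*|-\tM)W_\infty\big),
\]
the second under the hypothesis of (iii). By Lemma \ref{lemsuff}, $Z(\cT_n)\to Z$ a.s., and $R(\cT_n)\to R$ a.s.\ under the same hypothesis. So \eqref{mainlimit} applies when $F$ is the product of a bounded function of $[\cdot]_r$ and a bounded continuous function of $Z(\cdot)$, or of $(Z(\cdot),R(\cdot))$ in case (iii). Laplace functionals of the point process with compactly supported test functions are functions of some $[\cdot]_r$. With $b(z)=z$, the law of large numbers $\tau(z)/z\to1/m$ now gives (i) and (iii).

Take $b(z)=\sqrt z$. If $\sigma^2<\infty$, then $(\tau(z)-z/m)/\sqrt z\Rightarrow G$ by the central limit theorem for first passage times \cite[Chapter 3]{Gut09}, and \eqref{mainlimit} gives the joint convergence in (ii). Conversely, suppose that $(|u^*|-z/m)/\sqrt z$ is conditionally tight. By \eqref{mainlimit} with $F\equiv1$, $(\tau(z)-z/m)/\sqrt z$ is tight. Since $\{\tau(z)\le n\}=\{\max_{j\le n}S_j\ge z\}$, so is $(\max_{j\le n}S_j-nm)/\sqrt n$. By time reversal, $\max_{j\le n}S_j-S_n$ is stochastically bounded by $-\inf_jS_j<\infty$. Hence $(S_n-nm)/\sqrt n$ is tight, and the classical converse of the central limit theorem gives $\sigma^2<\infty$.
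\end{proof}

\subsection{The limiting tree: proofs of Lemmas \ref{lemsuff} and \ref{lemnec}}
As in \cite{Lyo97}, we use the following consequence of the Borel--Cantelli lemma. For i.i.d.\ variables $B_k\ge0$, $\limsup_kk^{-1}\ln_+B_k$ is a.s.\ $0$ if $\E[\ln_+B_1]<\infty$, and a.s.\ $\infty$ otherwise. Let $\mathcal B:=\sigma((\L_k,i_k);k\ge1)$ and
\[
\Lambda_k:=\sum_{y\in\L_k}e^{-\kappa y},\qquad\Gamma_k:=\sum_{y\in\L_k}(1+|y|)e^{-y}.
\]
Condition \eqref{L} says exactly that $\E[\ln_+\Lambda_1]<\infty$.

\begin{proof}[Proof of Lemma \ref{lemsuff}]
Write $T_i:=e^{-V_i}$. Since $W_1(\kappa)\le W_1^\kappa$ and $\ln y\le y^{\kappa-1}/(\kappa-1)$,
\[
\frac1\kappa W_1(\kappa)\ln_+W_1(\kappa)\le\sum_iT_i^\kappa\Big(\ln_+T_i+\ln\frac{W_1}{T_i}\Big)\le\sum_iT_i^\kappa\ln_+T_i+\frac{W_1^\kappa}{\kappa-1}.
\]
So \eqref{K} implies \eqref{L}. Assume \eqref{L}. Then $m<\infty$, because $\kappa S_1\le\ln\Lambda_1$.

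By \eqref{doob}, the mean number of $v\in\cV$ whose subtree visits $(-\infty,r]$ is, given $\mathcal B$, at most $e^{\kappa r}(1+\sum_ke^{-\kappa S_k}\Lambda_k)$. This is a.s.\ finite since $S_k/k\to m>0$. Each of these subtrees has finitely many vertices below $r$, and so does the spine. This proves (a).

The inequality $a\ln_+b\le a\ln_+a+b$, for $a,b\ge0$, gives
\[
\E[\ln_+\Gamma_1]\le\E[W_1(\kappa)\ln_+W_1(\kappa)]+\E\Big[\sum_i(1+|V_i|)e^{-V_i}\Big]<\infty.
\]
Hence $1+\sum_k(k+|S_k|)e^{-S_k}\Gamma_k<\infty$ a.s. Up to a constant, this sum bounds $\E[Z\mid\mathcal B]$. When $D_\infty\in L^1$, it also bounds the conditional mean of the sum of the absolute values of the terms of $R$. Furthermore, $\psi(0)>0$ implies that infinitely many $\Omega_k$ are non-empty, so $Z>0$ a.s.\ if $\P(W_\infty>0)>0$. This proves (b) and (c).

Finally, let $E_n(a)$ be the event that all the vertices of $\cT_\infty\setminus\cT_n$ lie strictly above $S_n-a$. It is independent of $\cT_n$, and its probability does not depend on $n$. By (a), we can fix $a$ such that this probability is positive. Since $q(a)>0$, \eqref{master} provides an $n$ with $\P(A_n,S_n\ge a)>0$. As $A_n\cap\{S_n\ge a\}\cap E_n(a)\subset A$, we get $\P(A)>0$.
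\end{proof}

\begin{proof}[Proof of Lemma \ref{lemnec}]
There is $c>0$ such that $\P(\tM<-y)\ge c\min(1,e^{-\kappa y})$ for all $y\in\R$. On $A$, no subtree rooted in $\cV$ visits $(-\infty,0)$. Therefore
\[
\P(A\mid\mathcal B)\le\exp\Big(-c\sum_{k\ge1}\min\Big(1,\sum_{v\in\Omega_k}e^{-\kappa V(v)}\Big)\Big).
\]
The inner sum equals $e^{-\kappa S_k}\Lambda_k-e^{-\kappa S_{k-1}}$. If \eqref{L} failed, it would be a.s.\ unbounded in $k$, because $S_k/k\to m\in(0,\infty)$. This would give $\P(A)=0$.
\end{proof}

\section{Proofs of Theorems \ref{thmW} and \ref{thmD}}\label{secWD}

Recall that $W_n$ is bounded in $L^p$ if $p>1$, $\psi(p)<0$ and $\E[W_1^p]<\infty$; see \cite[Theorem 2.1]{Liu00} and \cite[Theorem 3.1]{AK10}. So under \eqref{K}, $\E[W_\infty]=1$ and $W_\infty\in L^p$ for all $p<\kappa$. The main estimate of this section is the following.

\begin{lem}\label{lemtight}
Under \eqref{K},
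\[
\eta(\ell):=\sup_{x>0}x^\kappa\,\P(W_\infty\ge x,\ \tM>\ell-\ln x)\longrightarrow0\qquad\text{as }\ell\to\infty.
\]
\end{lem}

For the derivative martingale, we will only need the next proposition, proved in Appendix \ref{appD}.

\begin{prop}\label{propD}
Assume \eqref{K}. If \eqref{X} holds, then $D_n$ converges a.s.\ and in $L^1$, and $(D_\infty)_+\in L^p$ for $1<p<\min(2,\kappa)$. If \eqref{X} fails, then $D_n\to+\infty$ a.s.\ on $\{W_\infty>0\}$.
\end{prop}

\subsection{Conditioning on a large $W_\infty$: proof of Theorem \ref{thmW}}
Assume \eqref{K}. Given Lemma \ref{lemtight}, we pass from one conditioning to the other as in \cite{CRM24}. Let $\mathbf X_x$ be the vector on the left of \eqref{condW}, and let $\Phi$ be bounded and continuous. Fix $\ell$ and apply Theorem \ref{thmM} with $z=\ln x-\ell$. We have $x^\kappa q(z)\to c_\tM e^{\kappa\ell}$. Conditionally on $\{\tM\le-z\}$, $\mathbf X_x$ converges to $(\en,Ze^{U-\ell},\ell-U,1/m)$, and $Ze^{U-\ell}\ne1$ a.s. Therefore
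\begin{multline}\label{restricted}
\lim_{x\to\infty}x^\kappa\E[\Phi(\mathbf X_x);W_\infty\ge x,\ \tM\le\ell-\ln x]\\
=c_\tM\E^*\Big[\int_{-\ell}^\infty\kappa e^{-\kappa s}\,\Phi(\en,Ze^s,-s,1/m)\ind{Ze^s\ge1}\d s\Big].
\end{multline}
For $\Phi\equiv1$ the limit is $c_\tM\E^*[\min(Z^\kappa,e^{\kappa\ell})]$. By \eqref{doob} and Lemma \ref{lemtight}, $x^\kappa\P(W_\infty\ge x)$ is bounded, so $\E^*[Z^\kappa]<\infty$. We let $\ell\to\infty$ in \eqref{restricted}, use Lemma \ref{lemtight} again, and substitute $t=s+\ln Z$. This gives
\[
\lim_{x\to\infty}x^\kappa\E[\Phi(\mathbf X_x);W_\infty\ge x]=c_\tM\E^*\Big[Z^\kappa\int_0^\infty\kappa e^{-\kappa t}\,\Phi(\en,e^t,\ln Z-t,1/m)\d t\Big],
\]
which is the direct part.

We turn to the converse. If $\tM+\ln x$ is conditionally tight, then for some $\ell$ and all large $x$, $\P(W_\infty\ge x)\le2q(\ln x-\ell)\lesssim x^{-\kappa}$. So it suffices to treat the case $\P(W_\infty\ge x)=O(x^{-\kappa})$. Then $\E[W_\infty^p]\lesssim(\kappa-p)^{-1}$ for $p\in(1,\kappa)$, while $1-e^{\psi(p)}\le-\psi(p)\le m(\kappa-p)$ by convexity. Put $a_i:=e^{-V_i}W_\infty^{(i)}$. By an identity familiar from implicit renewal theory (see \cite{ADM13}),
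\[
\E\Big[\Big(\sum_ia_i\Big)^p-\sum_ia_i^p\Big]=(1-e^{\psi(p)})\E[W_\infty^p]\le C,
\]
with $C$ independent of $p\in(1,\kappa)$. The expression in the first expectation is non-decreasing in each $a_i$, so the bound remains true for $a_i':=e^{-V_i}\min(W_\infty^{(i)},1)$. As $\E[\sum_i(a_i')^p]\le1$, Jensen's inequality given the first generation yields
\[
\E[\min(W_\infty,1)]^p\;\E[W_1^p]\le\E\Big[\Big(\sum_ia_i'\Big)^p\Big]\le C+1.
\]
Letting $p\uparrow\kappa$ proves that $\E[W_1^\kappa]<\infty$. \qed

\subsection{Tail of the derivative martingale: proof of Theorem \ref{thmD}}
By Proposition \ref{propD}, we may assume \eqref{X}, and then Theorem \ref{thmM}(iii) applies. Fix $\ell\ge0$. Conditionally on $\{\tM\le\ell-\ln x\}$, the variable $D_\infty/W_\infty-\mu|u^*|+\tM$ is tight, because $Z>0$. Hence
\begin{equation}\label{ratio}
\frac{D_\infty}{W_\infty}=\lambda\ln x+\mu\Big(|u^*|-\frac{\ln x}m\Big)+\text{a tight term}.
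\end{equation}
In particular $D_\infty/(x\ln x)-\lambda W_\infty/x\to0$ in probability. By \eqref{ratio} and Theorem \ref{thmM}, the two variables at the end of Theorem \ref{thmD} can be appended to $\mathbf X_x$ in \eqref{restricted}, the second one when $\sigma^2<\infty$. This proves the two assertions on convergence in law. Moreover, the limit of $W_\infty/x$ has no atom at $1$. So the intersection of $\{\tM\le\ell-\ln x\}$ with the symmetric difference in \eqref{symdiff} has probability $o(x^{-\kappa})$. In view of Lemma \ref{lemtight}, \eqref{symdiff} is reduced to
\begin{equation}\label{Dtight}
\lim_{\ell\to\infty}\limsup_{x\to\infty}x^\kappa\P(D_\infty\ge\lambda x\ln x,\ \tM>\ell-\ln x)=0.
\end{equation}

Fix $1<p<\min(2,\kappa)$, and set $n:=\lceil\kappa\ln x/|\psi(p)|\rceil$ and $d:=\E[(D_\infty)_+]$. By \eqref{additive},
\[
D_\infty=\sum_{|u|=n}\fd(u)\le(d+\mu n-\tM)W_\infty+\Xi,\qquad\Xi:=\sum_{|u|=n}e^{-V(u)}\big[(D_\infty^{(u)})_+-dW_\infty^{(u)}\big].
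\]
Given the first $n$ generations, the brackets are i.i.d., centred and in $L^p$. The von Bahr--Esseen inequality \cite{BE65} states that
\begin{equation}\label{vBE}
\E\Big|\sum_i\zeta_i\Big|^p\le2\sum_i\E|\zeta_i|^p
\end{equation}
for independent centred $\zeta_i$ and $p\in[1,2]$. It gives $\E|\Xi|^p\lesssim e^{n\psi(p)}\le x^{-\kappa}$, so $\P(\Xi>x)=o(x^{-\kappa})$. On $\{\Xi\le x,\ \tM>\ell-\ln x\}$ we have $D_\infty\le x+(d+\mu n+\ln x)W_\infty$. On this event and for large $x$, the inequality $D_\infty\ge\lambda x\ln x$ therefore forces $W_\infty\ge cx$, with $c>0$ independent of $x$ and $\ell$. Thus the upper limit in \eqref{Dtight} is at most $c^{-\kappa}\eta(\ell+\ln c)$, which tends to $0$.

This proves \eqref{symdiff}. Finally \eqref{tailD} follows, since $y=\lambda x\ln x$ implies $x\sim y/(\lambda\ln y)$. \qed

\subsection{Splitting of a large mass: proof of Lemma \ref{lemtight}}
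Write $W:=W_\infty=\sum_ia_i$, with $a_i=e^{-V_i}W_\infty^{(i)}$, and let $W^\vee:=\max_ia_i$, with $\max\emptyset=0$. We first show that
\begin{equation}\label{gap}
\E[W^\kappa-(W^\vee)^\kappa]<\infty;
\end{equation}
estimates of this type appear in \cite{JO12}. Put $b_i:=W-a_i$ and $b:=W-W^\vee$, so that $b\le b_i$ for all $i$. The variable in \eqref{gap} is at most $\kappa W^{\kappa-1}b$. If $\kappa\le2$, then
\[
W^{\kappa-1}b\le Wb^{\kappa-1}\le\sum_ia_ib_i^{\kappa-1}.
\]
If $\kappa>2$, then
\[
W^{\kappa-1}b\le\sum_ia_i(a_i+b_i)^{\kappa-2}b_i\le2^{\kappa-2}\sum_i\big(a_i^{\kappa-1}b_i+a_ib_i^{\kappa-1}\big).
\]
Given the first generation, $a_i$ and $b_i$ are independent. For $\gamma\in\{1,\kappa-1\}$, the conditional mean of $b_i^\gamma$ is $\lesssim W_1^\gamma$, by Jensen's or Minkowski's inequality. Also $\sum_ie^{-(\kappa-1)V_i}\le W_1^{\kappa-1}$ if $\kappa>2$. In both cases the conditional mean of $W^{\kappa-1}b$ is $\lesssim W_1^\kappa$, which proves \eqref{gap}.

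Now work on $E:=\{W\ge x,\ \tM>\ell-\ln x\}$, and let $t\in(x/e,x)$. The set $\{u:\fm(u)>t\}$ contains the root. It is finite, because $\sum_u\fm(u)^\theta$ is integrable for $\theta\in(1,\kappa)$ by \eqref{total}. Choose $u$ of maximal generation in this set. Then
\[
W^{\vee,(u)}\le te^{V(u)}<W^{(u)},\qquad\text{and hence}\qquad W^{(u)}>te^{\tM}>e^{\ell-1}.
\]
Put $h(y):=\P(W^\vee\le y<W,\ W>e^{\ell-1})$. The branching property and Lemma \ref{mto} give
\[
\P(E)\le\E\Big[\sum_{u\in\T}h(te^{V(u)})\Big]=\sum_{n\ge0}\E\big[e^{-\kappa S_n}h(te^{-S_n})\big].
\]
We integrate this bound against $\mathrm dt/t$ over $(x/e,x)$ and substitute $y=te^{-S_n}$. Using $e^{-\kappa S_n}\le(ey/x)^\kappa$ and \eqref{green}, we obtain
\begin{align*}
x^\kappa\P(E)&\le e^\kappa\int_0^\infty y^{\kappa-1}h(y)\sum_{n\ge0}\P\big(S_n-\ln(x/y)\in[-1,0]\big)\d y\\
&\lesssim\int_0^\infty y^{\kappa-1}h(y)\d y=\frac1\kappa\E\big[W^\kappa-(W^\vee)^\kappa;\ W>e^{\ell-1}\big].
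\end{align*}
The last term does not depend on $x$, and it tends to $0$ as $\ell\to\infty$ by \eqref{gap}. \qed

\section{Proof of Theorem \ref{thmY}}\label{secY}

\subsection{Convergence without \eqref{L}: proof of part (i)}
Assume that $\psi(\kappa+\delta)<\infty$. If \eqref{L} fails, then $\P(A)=0$ and there is no obvious candidate for the limit. We show instead that the conditional laws form a Cauchy family.

Fix $r\ge0$. In this subsection and the next, $F$ ranges over measurable functions with values in $[0,1]$, and
\[
q_F(x):=\E\big[F([\T^*]_r);\tM\le-x\big],\qquad e_F(x):=\frac{q_F(x)}{q(x)},\qquad x\in\R.
\]

\begin{lem}\label{lemshift}
As $x\to\infty$, $q_F(x+s)=e^{-\kappa s}q_F(x)+o(q(x))$, uniformly in $F$ and locally uniformly in $s\in\R$.
\end{lem}

\begin{lem}\label{lemmix}
For $x>a>r$ there are probability measures $\nu_{x,a}$ on $(-\infty,a]$ such that
\[
\lim_{a\to\infty}\sup_{x>a}\sup_F\Big|e_F(x)-\int e_F\d\nu_{x,a}\Big|=0,\qquad\lim_{B\to\infty}\sup_{x>a>r}\nu_{x,a}\big((-\infty,a-B)\big)=0.
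\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thmY}(i) assuming Lemmas \ref{lemshift} and \ref{lemmix}]
Apply Lemma \ref{lemshift} to $F$ and to the constant $1$. For each $B$, it shows that $\sup_F\sup_{y\in[a-B,a]}|e_F(y)-e_F(a)|\to0$ as $a\to\infty$. With Lemma \ref{lemmix}, this gives
\[
\lim_{a\to\infty}\sup_{x>a}\sup_F|e_F(x)-e_F(a)|=0 .
\]
So the conditional laws of $[\T^*]_r$ converge in total variation. The limiting laws of the restrictions of $\sum_u\delta_{V(u)-\tM}$ to $[0,r]$ are consistent in $r$, and they define a locally finite point process $\en'$. For $s\ge0$, Lemma \ref{lemshift} gives $q_F(z+s)/q(z)\to e^{-\kappa s}\lim_{x\to\infty}e_F(x)$. This is the joint convergence with an independent exponential overshoot.
\end{proof}

\subsection{Proofs of Lemmas \ref{lemshift} and \ref{lemmix}}
Both proofs rely on an a priori comparison between the values of $q$.

\begin{lem}\label{lempotter}
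Let $\theta:=\kappa+\delta/2$ and $\omega(s):=e^{-\kappa s}+e^{-\theta s}$. Uniformly in $y\ge0$ and $s\in\R$,
\begin{equation}\label{potter}
q(y+s)\lesssim\omega(s)q(y).
\end{equation}
\end{lem}

\begin{proof}
Put $\pi_x:=\prod_i(1-q(x+V_i))$. By \eqref{doob}, $\pi_x\ge1-e^{-\kappa x}W_1(\kappa)$, so $\pi_x\uparrow1$ as $x\to\infty$. For $x>0$ we have $q(x)=\E[1-\pi_x]$, whence
\begin{equation}\label{onestep}
\E\Big[\pi_x\sum_iq(x+V_i)\Big]\le q(x)\le\E\Big[\sum_iq(x+V_i)\Big].
\end{equation}

\emph{Case $s\le0$.} It is enough to prove that $f(x):=e^{\theta x}q(x)$ satisfies $f(y)\lesssim f(x)$ for all real $y\le x$. Since $\psi(\theta)>0$ and $\psi'(\theta)>0$, we can choose $x_0>0$ and $B$ so large that the measure
\[
\E\Big[\pi_{x_0}\sum_ie^{-\theta V_i}\ind{V_i\in\,\cdot\,,\ |V_i|\le B}\Big]
\]
has mass at least $1$ and negative mean. Normalize it and use it as the step law of a random walk. By \eqref{onestep}, $f$ is superharmonic on $[x_0,\infty)$ for this walk. For $x\ge y\ge x_0$, start the walk at $x$ and stop it when it enters $(-\infty,y]$. We get
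\[
f(x)\ge\inf_{[y-B,y]}f\ge e^{-\theta B}f(y).
\]
For $y\le x\le x_0$ we have $f(y)\le e^{\theta y}\le f(x)/q(x_0)$. These two bounds combine to cover the case $y<x_0<x$.

\emph{Case $s>0$.} The function $g(x):=e^{\kappa x}q(x)$ is bounded by $1$, and \eqref{onestep} gives $g(x)\le\E[g(x-\xi)]$ for $x>0$. By optional stopping at $\tau(s)$ and the first case,
\[
g(y+s)\le\E[g(y-\mathcal O(s))]\lesssim g(y)\,\E\big[e^{\delta\mathcal O(s)/2}\big].
\]
The last expectation is bounded in $s$, by \eqref{overshoot} and $\E[e^{\delta\xi}]<\infty$.
\end{proof}

Set $\Theta:=\sum_i\omega(V_i)$. Note that $\E[\sum_i(1+|V_i|)\omega(V_i)]<\infty$, because $\kappa$ and $\theta$ are interior points of $\{\psi<\infty\}$.

In the next proof, we identify subsequential limits through a convolution equation, as Durrett and Liggett \cite{DL83} did for the smoothing transform. We use Deny's theorem \cite{Den60} (see also \cite{RL91}) in the following form. If $\xi$ is non-lattice, and $\gamma\ge0$ is locally integrable with $\gamma(s)=\E[\gamma(s-\xi)]$ on $\R$, then $\gamma$ is a.e.\ a non-negative combination of the functions $e^{\beta s}$ with $\E[e^{-\beta\xi}]=1$. In our case $\beta\in\{0,\kappa-1\}$.

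\begin{proof}[Proof of Lemma \ref{lemshift}]
Let $x>r$. Let $N$ and $N'$ be the numbers of children of the root whose subtree visits $(-\infty,-x]$ and $(-\infty,r-x]$, respectively. If $N=N'=1$, then $[\T^*]_r$ can be computed within the subtree of that child. Hence, by \eqref{potter} and dominated convergence,
\begin{align*}
\Big|q_F(x)-\E\Big[\sum_iq_F(x+V_i)\Big]\Big|\le\E[N;N'\ge2]&\le\E\Big[(1-\pi_{x-r})\sum_iq(x+V_i)\Big]\\
&\lesssim q(x)\E[(1-\pi_{x-r})\Theta]=o(q(x)),
\end{align*}
uniformly in $F$.

Take any sequences $x_n\to\infty$ and $F_n$, and put $v_n(s):=q_{F_n}(x_n+s)/q(x_n)$. These functions are non-increasing, and $v_n\lesssim\omega$. By Helly's theorem, a subsequence converges pointwise to some $v$. The previous display and dominated convergence give $v(s)=\E[\sum_iv(s+V_i)]$ for all $s$. Thus Deny's theorem applies to $\gamma(s):=e^{\kappa s}v(s)$. As $\gamma$ is bounded on $[0,\infty)$, it is a.e.\ constant. Since $v$ is monotone, $v(s)=v(0)e^{-\kappa s}$ for every $s$, and the convergence is locally uniform. So $v_n(s)-e^{-\kappa s}v_n(0)\to0$ locally uniformly along the subsequence. The sequences were arbitrary, and the lemma follows.
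\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmix}]
We follow the leftmost line of descent that reaches $-x$, in the spirit of Geiger \cite{Gei99}. Call $H(u):=x+V(u)$ the \emph{height} of $u$. Order $\T$ lexicographically, with ancestors before descendants. Say that $u$ is \emph{free} if all the vertices strictly before it have positive height. On $\{\tM\le-x\}$, let $\zeta$ be the first of the finitely many vertices with non-positive height.

We use two observations. First, $u$ lies on the path from the root to $\zeta$ if and only if $u$ is free and $\tM^{(u)}\le-H(u)$. Second, whether $u$ is free, and the heights of $u$ and its ancestors, are independent of the recentred subtree of $u$.

\emph{Step 1.} We claim that, uniformly in $x>0$ and $y\ge0$,
\begin{equation}\label{free}
\E\big[\#\{u\text{ free}:H(u)\in(y,y+1]\}\big]\lesssim\frac{q(x)}{q(y)}.
\end{equation}
Call such a vertex a \emph{pioneer} if none of its strict ancestors has height in $(y,y+1]$. At most one pioneer lies on the path to $\zeta$, so the mean number of pioneers is at most $q(x)/q(y+1)$. This is $\lesssim q(x)/q(y)$ by \eqref{potter}. Ancestors of free vertices are free, so each vertex counted in \eqref{free} is in the subtree of a pioneer. By \eqref{total}, each pioneer contributes a bounded number of them on average. This proves \eqref{free}.

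\emph{Step 2.} Let $v$ be the first vertex on the path to $\zeta$ with $H(v)\le a$. Define $\nu_{x,a}$ as the law of $H(v)$ given $\{\tM\le-x\}$. By the two observations, given $H(v)=y$, the recentred subtree of $v$ has law $\P(\cdot\mid\tM\le-y)$. Therefore $|e_F(x)-\int e_F\d\nu_{x,a}|$ is at most the conditional probability that some vertex outside the subtree of $v$ has height at most $r$.

Such a vertex is not an ancestor of $v$, because $r<a$. So its existence implies that some free vertex $u$ with $H(u)>a$ has two children whose subtrees reach height $r$ or less. Given $H(u)\in(a+j,a+j+1]$, the latter event has probability at most
\[
\E\Big[\min\Big(1,\sum_iq(a+j-r+V_i)\Big)^2\Big]\lesssim\E[\min(1,t_j^2)],\qquad t_j:=q(a+j)\Theta.
\]
Summing over $j\ge0$ with \eqref{free}, we get
\begin{equation}\label{twobranches}
\Big|e_F(x)-\int e_F\d\nu_{x,a}\Big|\lesssim\sum_{j\ge0}\frac{\E[\min(1,t_j^2)]}{q(a+j)}=\E\Big[\Theta\sum_{j\ge0}\min(t_j,1/t_j)\Big].
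\end{equation}
By \eqref{potter}, $t_{j+k}\lesssim e^{-\kappa k}t_j$ for $j,k\ge0$. Splitting the last sum at the first $j$ with $t_j\le1$ bounds it by two geometric series, and shows that it is $\lesssim\min(1,t_0)$. So \eqref{twobranches} is $\lesssim\E[\Theta\min(1,q(a)\Theta)]$, which tends to $0$ as $a\to\infty$.

\emph{Step 3.} Suppose that $H(v)<a-B$. The parent of $v$ is free and has height in $(a+j,a+j+1]$ for some $j\ge0$. It has a child with displacement less than $-B-j$ whose subtree reaches a non-positive height. By \eqref{free} and \eqref{potter},
\begin{align*}
\nu_{x,a}\big((-\infty,a-B)\big)&\lesssim\sum_{j\ge0}\E\Big[\sum_i\frac{q(a+j+V_i)}{q(a+j)}\ind{V_i<-B-j}\Big]\\
&\lesssim\E\Big[\sum_i(1+|V_i|)\omega(V_i)\ind{V_i<-B}\Big].
\end{align*}
This tends to $0$ as $B\to\infty$, uniformly in $x$ and $a$.
\end{proof}

\subsection{A counterexample: proof of part (ii)}
We take $\kappa=2$. The model has very rare large families, which carry part of the mean of $W_1(2)$ but almost never influence the minimum. They make $q$ so small that a single long jump becomes competitive along a sparse sequence of levels.

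\emph{Construction.} Let $\epsilon_k:=2^{-k}/100$ for $k\ge1$. Given numbers $\delta_k,x_k>0$ and integers $N_k\ge1$, an individual reproduces in one of the following ways:
\begin{itemize}
\item with probability $p_k:=e^{-(2+\delta_k)x_k}$, it has one child, with displacement $-x_k$;
\item with probability $\epsilon_k/N_k$, it has $N_k$ children, with displacement $0$;
\item otherwise it has two children, with independent $\mathcal N(a,s^2)$ displacements.
\end{itemize}
In the first two cases we say that the reproduction has \emph{type $k$}. We will arrange that
\begin{equation}\label{c1}
\varphi(x_k)e^{-\delta_kx_k}\le\epsilon_k.
\end{equation}
Let $\alpha_0$ be the total probability of all the types, and let $\alpha_1,\alpha_2$ be their contributions to $e^{\psi(1)},e^{\psi(2)}$. By \eqref{c1}, these three numbers lie in $[0,1/50]$. The equations $\psi(1)=\psi(2)=0$ read
\[
2(1-\alpha_0)e^{-a+s^2/2}=1-\alpha_1,\qquad2(1-\alpha_0)e^{-2a+2s^2}=1-\alpha_2.
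\]
They give $e^{s^2}=2(1-\alpha_0)(1-\alpha_2)/(1-\alpha_1)^2>1$, and they determine $(a,s)$ within a compact set that does not depend on the sequences. So there is an absolute constant $C_1$ such that the Gaussian part of $e^{\psi}$ is $C_1$-Lipschitz on $[2,4]$.

We now choose the sequences inductively. Given $x_1,\dots,x_{k-1}$, take $\delta_k\in(0,1/k]$ with
\begin{equation}\label{c2}
2C_1\delta_k+\sum_{j<k}(e^{2\delta_kx_j}-1)\le\epsilon_k.
\end{equation}
Next take $x_k\ge k$ so large that \eqref{c1} holds and that $\beta_k:=p_ke^{3x_k/2}$ satisfies $\beta_k\le\beta_{k-1}/2$, where $\beta_0:=1$. Finally take $N_k\ge\beta_k^{-4}$. By \eqref{c1}, $\E[\sum_i\varphi(|V_i|)e^{-2V_i}]<\infty$. The function $\psi$ is finite and strictly convex on $[0,2]$ and vanishes at $1$ and $2$, and the Gaussian part is non-lattice. So Assumptions \ref{A1}--\ref{A3} hold.

\emph{The tail near $x_k$.} Remove all the children born in a reproduction of type at least $k$, together with their descendants. Let $\psi_k$ be the log-Laplace transform of the pruned process. We have $e^{\psi_k(2)}\le1-\epsilon_k$, so \eqref{c2} gives $\psi_k(2+2\delta_k)\le0$. By the maximal inequality for supermartingales, the pruned process visits $(-\infty,-x]$ with probability at most $e^{-(2+2\delta_k)x}$.

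If only the full process visits $(-\infty,-x]$, then some $u$ has a reproduction of type at least $k$ and a child whose subtree visits this half-line. By \eqref{doob}, the probability of this event given $V(u)=y$ is at most
\[
\E\big[\min(1,e^{-2(x+y)}W_1(2));\text{type}\ge k\big]\le e^{-3(x+y)/2}\,\E\big[W_1(2)^{3/4};\text{type}\ge k\big].
\]
The last expectation equals $\sum_{j\ge k}(\beta_j+\epsilon_jN_j^{-1/4})\le4\beta_k$. Summing over $u$ with \eqref{total}, we find
\[
q(x)\le e^{-(2+2\delta_k)x}+C_2\,p_ke^{3(x_k-x)/2},\qquad C_2:=\frac4{1-e^{\psi(3/2)}}.
\]
On the other hand $q(x_k)\ge p_k$, and $\delta_kx_k\to\infty$ by \eqref{c1}. Hence, for every $\ell>0$,
\begin{equation}\label{bad}
\limsup_{k\to\infty}\frac{q(x_k-\ell)}{q(x_k)}\le C_2e^{3\ell/2}.
\end{equation}

Suppose that the conditional law of $\tM+z$ converges. Then, for all but countably many $\ell>0$, the ratio $q(z+\ell)/q(z)$ has a limit $\varrho(\ell)\in[0,1]$. As $q$ is monotone, this implies $z^{-1}\ln q(z)\to\ell^{-1}\ln\varrho(\ell)$. The bounds $p_k\le q(x_k)\le e^{-2x_k}$ then force $\varrho(\ell)=e^{-2\ell}$, which contradicts \eqref{bad} for large $\ell$. \qed

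\appendix
\section{}

\subsection{The renewal estimate: proof of Lemma \ref{lemren}}\label{appren}
By \eqref{green} and the Markov property, the number of visits of $S$ to a unit interval has a second moment bounded uniformly in the interval. By Minkowski's inequality,
\[
C:=\sup_{t\in\R}\Big\|\sum_{n\ge0}f(S_n-t)\Big\|_2<\infty.
\]
So $g(t):=\sum_n\E[f(S_n-t)]$ is bounded. The key renewal theorem for a non-lattice walk with mean in $(0,\infty]$ \cite[Section XI.9]{Fel71} gives $g(t)\to c:=e^{-\kappa s}/(\kappa m)$ as $t\to\infty$.

In the sum of Lemma \ref{lemren}, the terms with $n<k$ contribute at most $\sum_{n<k}\P(S_n\ge z)$, which tends to $0$. In the other terms we replace $Y_n$ by $Y_k$. By the Cauchy--Schwarz inequality, this costs at most $C\|\sup_{n\ge k}|Y_n-Y_k|\|_2$. What remains is $\E[Y_kh_z(S_k)]$, where
\[
h_z(y):=\sum_{n\ge0}\E[\phi_z(n+k)f(S_n+y-z)].
\]
As $|h_z|\le C$, dominated convergence reduces the lemma to showing that, for each $y\in\R$,
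\begin{equation}\label{hz}
h_z(y)-c\,\E[\phi_z(\tau(z))]\longrightarrow0\qquad\text{as }z\to\infty.
\end{equation}

For $\phi\equiv1$ this is the convergence of $g$, so we may assume $m<\infty$. Fix $\ell>|y|$. For $z>\ell$, put $\tau:=\tau(z-\ell)$, $\mathcal O:=\mathcal O(z-\ell)$ and $S'_j:=S_{\tau+j}-S_\tau$. The terms with $n<\tau$ vanish, so
\[
h_z(y)=\sum_{j\ge0}\E\big[\phi_z(\tau+j+k)f(S'_j+\mathcal O+y-\ell)\big].
\]
Let $\beta:=(\kappa-1)/2$. Then $f(t)\le e^{-\beta t}$ for all $t$, and $\psi(\kappa-\beta)<0$. Replacing $\phi_z(\tau+j+k)$ by $\phi_z(\tau)$ thus produces an error
\[
\lesssim\frac{e^{2\beta\ell}}{b(z)}\sum_{j\ge0}(j+k)e^{j\psi(\kappa-\beta)}\longrightarrow0.
\]
By the strong Markov property, $h_z(y)=\E[\phi_z(\tau)g(\ell-y-\mathcal O)]+o(1)$. Moreover, $0\le\tau(z)-\tau\le\inf\{j:S'_j\ge\ell\}$, so $\E[\phi_z(\tau)]-\E[\phi_z(\tau(z))]\to0$. The upper limit of the absolute value of the left-hand side of \eqref{hz} is therefore at most
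\[
\sup_{t>0}\E\big|g(\ell-y-\mathcal O(t))-c\big|.
\]
This tends to $0$ as $\ell\to\infty$, since the overshoots are tight. \qed

\subsection{The derivative martingale: proof of Proposition \ref{propD}}\label{appD}
Fix $1<p<\min(2,\kappa)$. We have
\[
D_{n+1}-D_n=\sum_{|u|=n}e^{-V(u)}\big[D_1^{(u)}+(\mu n-V(u))(W_1^{(u)}-1)\big].
\]
Since $0\le D_1+X\le\mu W_1+W_1\ln_+W_1$, the centred variable $D_1+X-\E[X]$ is in $L^p$. Set
\[
B_n:=\sum_{|u|<n}e^{-V(u)}\big(\E[X]-X^{(u)}\big).
\]
By \eqref{vBE}, the increment of $D-B$ between times $n$ and $n+1$ has $p$-th moment
\[
\lesssim\E\Big[\sum_{|u|=n}e^{-pV(u)}(1+n^p+|V(u)|^p)\Big].
\]
This decays exponentially in $n$, because $\psi<0$ in a neighbourhood of $p$. So $D_n-B_n$ converges a.s.\ and in $L^p$, and it remains to study $B_n$.

Let $\chi(t):=\E[(X-t)_+]$. For any $c>1$, the series $\sum_k\chi(c^k)$ converges if and only if \eqref{X} holds. Given truncation levels $t_u$ that depend only on $|u|$ and $V(u)$, we write $B_n=B^1_n+B^2_n-B^3_n$, where
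\begin{gather*}
B^1_n:=\sum_{|u|<n}e^{-V(u)}\big(\E[X]-\chi(t_u)-\min(X^{(u)},t_u)\big),\\
B^2_n:=\sum_{|u|<n}e^{-V(u)}\chi(t_u),\qquad B^3_n:=\sum_{|u|<n}e^{-V(u)}(X^{(u)}-t_u)_+.
\end{gather*}
Here $B^1$ is a martingale, while $B^2$ and $B^3$ are non-negative and non-decreasing.

\emph{Case 1: \eqref{X} holds.} Take $t_u=c^{|u|}$, with $c>1$ and $c^pe^{\psi(p)}<1$. By \eqref{vBE}, $B^1_n$ converges a.s.\ and in $L^p$. So does $B^2_n=\sum_{k<n}\chi(c^k)W_k$. Finally $\E[B^3_n]=\sum_{k<n}\chi(c^k)$ is bounded, so $B_n^3$ converges a.s.\ and in $L^1$. Hence $D_n$ converges a.s.\ and in $L^1$. Moreover $D_\infty\le D_\infty+B^3_\infty\in L^p$.

\emph{Case 2: \eqref{X} fails.} Take $t_u=e^{V(u)}$. Let $\widetilde S$ be the random walk with step law $\E[\sum_ie^{-V_i}\ind{V_i\in\cdot}]$. Its mean is $\mu>0$, so it satisfies \eqref{green}. By the many-to-one formula for $W_n$, for $j\in\mathbb Z$,
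\[
\E\big[\#\{u:V(u)\in[j,j+1)\}\big]\le e^{j+1}\sum_n\P(\widetilde S_n\in[j,j+1))\lesssim e^j.
\]
It follows that
\[
\E\Big[\sum_{u\in\T}\min(1,e^{-V(u)}X^{(u)})^2\Big]\lesssim\E\Big[\sum_{j\in\mathbb Z}e^j\min(1,e^{-j}X)^2\Big]\lesssim\E[X]<\infty.
\]
The left-hand side bounds both the variance of $B^1_n$ and the mean number of non-zero terms in $B^3_\infty$. So $B^1_n$ and $B^3_n$ have finite limits a.s. On the other hand,
\[
B^2_n\ge\sum_{k<n}\chi(e^{2\mu k})W_k',\qquad W'_k:=\sum_{|u|=k}e^{-V(u)}\ind{V(u)\le2\mu k}.
\]
Since $\E[W_k-W_k']=\P(\widetilde S_k>2\mu k)\to0$, we have $W'_k\to W_\infty$ in $L^1$. The weights $\chi(e^{2\mu k})$ have an infinite sum, so the corresponding weighted averages of the $W_k'$ also converge to $W_\infty$ in $L^1$, and a.s.\ along a subsequence. As $B^2$ is non-decreasing, $B^2_n\to\infty$ a.s.\ on $\{W_\infty>0\}$. The same is then true of $D_n$. \qed

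\end{document}
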